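\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}

\begin{document}

\title[The Lazer--McKenna conjecture for quasilinear problems]
{The superlinear Lazer--McKenna conjecture for the $p$-Laplacian and for mixed local-nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the solutions of the Ambrosetti--Prodi problem
$$
\left\{
\begin{array}{rcll}
-\Delta_p u+\sigma(-\Delta_p)^s u&=&g(x,u)-t\,h(x)&\mbox{ in }\Omega,\\
u&=&0&\mbox{ in }\R^N\setminus\Omega,
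\end{array}
\right.
$$
in an arbitrary smooth bounded domain $\Omega\subset\R^N$, with $N\ge2$, $0<s<1<p<\infty$ and $\sigma\ge0$. Here $h$ is nonnegative and nontrivial, while $g$ has a finite slope below the first eigenvalue at $-\infty$ and behaves like a $p$-superlinear subcritical power at $+\infty$. We prove that the number of solutions tends to infinity with $t$. For $\sigma=0$, this is the superlinear Lazer--McKenna conjecture for the $p$-Laplacian. The proof rests on a concentration principle at the boundary and on the degree modulo two over a configuration space. It never linearizes the equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the number of solutions, for large $t>0$, of
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
\cL u:=-\Delta_p u+\sigma(-\Delta_p)^s u&=&g(x,u)-t\,h(x)&\mbox{ in }\Omega,\\
u&=&0&\mbox{ in }\R^N\setminus\Omega.
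\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded connected open set with smooth boundary, $N\ge2$, $0<s<1<p<\infty$ and $\sigma\ge0$. Our main interest is the case $\sigma=0$, the Dirichlet problem for the $p$-Laplacian. The fractional $p$-Laplacian is normalized so that $\cL$ is the differential of
$$
\cE(u)=\frac1p\int_\Omega|\nabla u|^p\,dx+\frac\sigma p\,[u]_{s,p}^p,
\qquad
[u]_{s,p}^p=\iint_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy.
$$
Let $\lambda_1=\inf_{u\ne0}p\,\cE(u)/\|u\|_p^p$ be the first eigenvalue of $\cL$. We put $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise, and we write $\xi_\pm=\max\{\pm\xi,0\}$. We assume that:
\begin{itemize}
\item[$(H_1)$] $h\in L^\infty(\Omega)$, $h\ge0$ and $h\not\equiv0$;
\item[$(H_2)$] $g$ is a Carath\'eodory function, bounded on $\Omega\times[-R,R]$ for every $R>0$, and uniformly in $x$
$$
\lim_{\xi\to-\infty}\frac{g(x,\xi)}{|\xi|^{p-2}\xi}=\alpha,\qquad
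\lim_{\xi\to+\infty}\frac{g(x,\xi)}{\xi^{q-1}}=1,
$$
where $p<q<p^*$ and $-\infty<\alpha<\lambda_1$, with $\alpha\ge0$ if $\sigma>0$.
\end{itemize}

For the Laplacian, the study of \eqref{P} goes back to Ambrosetti and Prodi \cite{AP}. Lazer and McKenna \cite{LM} took for $h$ the first eigenfunction, and conjectured that the number of solutions for large $t$ grows with the number of eigenvalues crossed by $g(\xi)/\xi$. A superlinear $g$ crosses all of them, and the conjecture then says that the number of solutions is unbounded as $t\to\infty$. Dancer and Yan proved this for $g(\xi)=|\xi|^{q-1}$ in \cite{DY1} and for $g(\xi)=\xi_+^{q-1}+\alpha\xi$ in \cite{DY2}. Further results deal with nonhomogeneous nonlinearities \cite{DS}, the exponential in the plane \cite{dPM}, the critical exponent \cite{WY} and the fractional Laplacian \cite{ADM}. Molle and Passaseo \cite{MP} obtained many solutions, with bumps near the boundary, for jumping nonlinearities with a large slope.

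All these results concern linear operators. For $p\ne2$, the Ambrosetti--Prodi type theorems of Koizumi and Schmitt \cite{KS}, Arcoya and Ruiz \cite{AR} and Miotto \cite{M} provide two solutions. To our knowledge, an unbounded number of solutions has not been obtained in a general domain of dimension $N\ge2$ for any $p\ne2$. The usual tool for the superlinear conjecture is a finite dimensional reduction around nondegenerate limit profiles, and this is hard to carry out for a degenerate or singular operator. Our first result covers every $p>1$.

\begin{theorem}\label{T1}
Let $(H_1)$ and $(H_2)$ hold.

Then, for every $k\in\mathbb N$ there exists $t_k>0$ such that problem \eqref{P} has at least $k$ weak solutions for all $t\ge t_k$.
\end{theorem}

Theorem \ref{T1} applies in particular to
$$
-\Delta_pu=u_+^{q-1}+\alpha|u|^{p-2}u-t\,\varphi_1^{p-1}+e(x),\qquad e\in L^\infty(\Omega),
$$
where $\varphi_1>0$ is the first eigenfunction. This is the quasilinear version of the problem in \cite{DY2}. No convexity, monotonicity or differentiability of $g$ is required. The cases $\alpha=-\infty$ and $q=p^*$ are not treated here.

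We distinguish the solutions by their energy
$$
I_t(u)=\cE(u)-\int_\Omega\int_0^{u(x)}g(x,\xi)\,d\xi\,dx+t\int_\Omega hu\,dx.
$$
To describe it, we introduce the exponents
\begin{equation}\label{exponents}
\theta=\frac N{N+q}\in(0,1),\qquad \gamma=p-\frac{N(q-p)}q>0.
\end{equation}
Let $\mathcal C$ be the set of nonnegative Lipschitz functions with compact support in $\R^N_+=\{y_N>0\}$. For $a>0$ and $\phi\in\mathcal C$, let
\begin{equation}\label{DM}
\mathsf D_a(\phi)=\frac1p\int_{\R^N_+}\big(|\nabla\phi-ae_N|^p-a^p\big)\,dy,\qquad
\mathsf M_a(\phi)=\frac1q\int_{\R^N_+}(\phi-ay_N)_+^q\,dy,
\end{equation}
and define
\begin{equation}\label{Sa}
S_a=\inf_{\phi\in\mathcal C,\ \mathsf M_a(\phi)>0}\frac{\mathsf D_a(\phi)}{\mathsf M_a(\phi)^\theta},
\qquad \mu_*=(\theta S_1)^{\frac1{1-\theta}},\qquad m_*=S_1\mu_*^\theta-\mu_*=\frac qN\,\mu_*.
\end{equation}
These constants are positive, by Lemma \ref{half}. Finally, let $w$ be the minimizer in $W_0^{1,p}(\Omega)$ of
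\begin{equation}\label{wfun}
u\longmapsto\cE(u)-\frac\alpha p\int_\Omega u_+^p\,dx-\int_\Omega hu\,dx.
\end{equation}
By Lemma \ref{wlemma}, it is unique, it belongs to $C^1(\Ob)$ and its gradient does not vanish on $\partial\Omega$.

\begin{theorem}\label{T2}
Let $(H_1)$ and $(H_2)$ hold, and let $m=m_*\max_{\partial\Omega}|\nabla w|^\gamma$.

Then, for large $t$ problem \eqref{P} has a negative solution $u_{0,t}$, and $t^{-1/(p-1)}u_{0,t}\to-w$ in $C^1(\Ob)$ as $t\to\infty$. Moreover, for every $k\ge1$ and all sufficiently large $t$ it has a solution $u_{k,t}$, with
$$
\lim_{t\to\infty}t^{-\gamma/(p-1)}\big(I_t(u_{k,t})-I_t(u_{0,t})\big)=km.
$$
\end{theorem}

The level $km$ is the energy of $k$ small positive bumps placed on $u_{0,t}$ near a boundary point where $|\nabla w|$ is largest. We let $k$ unordered bumps move over the whole of $\partial\Omega$, and we glue them by taking their pointwise maximum. The energy drops when two bumps merge, so this family is a cycle modulo two relative to a lower sublevel set. It has odd intersection number with a set, defined by $k$ local masses and barycenters, on which the energy cannot be much smaller than $km$. A critical value near $km$ follows. We do not need to know whether $S_a$ is attained, nor anything about the solutions of the limit problem. On the other hand, the argument gives the energy of $u_{k,t}$ but not its shape.

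Several ingredients have well-known precedents. Barycenter maps were used for multiplicity results by Benci and Cerami \cite{BC}, and cycles modulo two made of unordered bubbles by Bahri and Coron \cite{BaC}. Byeon and Tanaka \cite{BT} constructed clusters of peaks for Schr\"odinger equations without nondegeneracy. Proposition \ref{conc} is modelled on the second concentration-compactness lemma of Lions \cite{L}. The penalization in Lemma \ref{select} is in the spirit of Ekeland's principle and of the selection principle in \cite{CL}. For $\sigma>0$ we use the fact that the Gagliardo seminorm is of lower order under concentration, which was exploited for critical problems by da Silva, Fiscella and Viloria \cite{DFV}.

Section \ref{sec2} contains the rescaled functional and its compactness property. Section \ref{sec3} is devoted to the negative solution. The energy is estimated from below in Section \ref{sec4} and from above in Section \ref{sec5}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec6}.

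\section{Variational setting}\label{sec2}

Assumptions $(H_1)$ and $(H_2)$ are in force throughout. We work in $X=W_0^{1,p}(\Omega)$, whose elements are extended by zero outside $\Omega$. One has $[u]_{s,p}\le C\|\nabla u\|_p$ on $X$, see for instance \cite[Section 2]{DFV}. The weak solutions of \eqref{P} are the critical points of $I_t\in C^1(X)$. We denote by $d$ the distance from the boundary and by $\mathbf n$ the inner unit normal.

We rely on two known results. For $\sigma=0$, they are due to Lieberman \cite{Li} (together with the standard $L^\infty$ bound) and to V\'azquez \cite{V}, respectively. For $\sigma>0$, we refer to Antonini and Cozzi \cite{AC}.

\begin{proposition}\label{known}
\begin{itemize}
\item[$(i)$] For every $R>0$ there is $\beta\in(0,1)$ such that the set of all $z\in X$ with $\|\cL z\|_\infty\le R$ is bounded in $C^{1,\beta}(\Ob)$.
\item[$(ii)$] Let $z\in X\cap C^1(\Ob)$ satisfy $z\ge0$, $z\not\equiv0$, $\cL z\in L^\infty(\Omega)$ and $\cL z\ge-cz^{p-1}$, where $c\ge0$, and $c=0$ if $\sigma>0$. Then $z>0$ in $\Omega$ and $\partial_{\mathbf n}z>0$ on $\partial\Omega$.
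\end{itemize}
\end{proposition}

If $T:\R\to\R$ is nondecreasing and $1$-Lipschitz, with $T(0)=0$, a pointwise comparison of the integrands gives
\begin{equation}\label{trunc}
\langle\cL v,T(v)\rangle\ge p\,\cE(T(v))\qquad\mbox{for all }v\in X.
\end{equation}

\begin{lemma}\label{apriori}
Let $\alpha'\in[0,\lambda_1)$ and $C_0>0$. Then, there exists $L>0$ such that $v\ge-L$ for every $v\in X$ which satisfies $\cL v\ge-\alpha'v_-^{p-1}-C_0$ weakly in $\Omega$.
\end{lemma}
\begin{proof}
For $l\ge0$, we test with $\psi_l=(v_--l)_+$. By \eqref{trunc},
$$
\|\nabla\psi_l\|_p^p\le p\,\cE(\psi_l)\le\int_\Omega(\alpha'v_-^{p-1}+C_0)\,\psi_l\,dx.
$$
Since $\alpha'<\lambda_1$, the case $l=0$ bounds $v_-$ in $X$. The inequalities with $l>0$ then bound $v_-$ in $L^\infty(\Omega)$, by the usual iteration over level sets, see \cite[Chapter 2, Section 5]{LU}.
\end{proof}

We now split and rescale the nonlinearity. Take $\xi_0>0$ such that $1/2\le g(x,\xi)/\xi^{q-1}\le2$ for $\xi\ge\xi_0$, and put
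$$
b(x,\xi)=\min\{(\xi-\xi_0)_+,1\}\,g(x,\xi),\qquad f=g-b.
$$
Then $b\ge0$, and for every $\eta>0$ we have
\begin{equation}\label{fasym}
|f(x,\xi)+\alpha\xi_-^{p-1}|\le\eta\,\xi_-^{p-1}+C_\eta.
\end{equation}
For $t\ge1$ we always write
$$
\tau=t^{1/(p-1)},\qquad\eps=\tau^{-(q-p)/q},\qquad\mbox{so that}\quad\tau^{q-p}=\eps^{-q},\quad\tau^p\eps^N=\tau^\gamma.
$$
Fix $\alpha'\in(\alpha_+,\lambda_1)$. By \eqref{fasym} there is $C_0\ge\|h\|_\infty$ such that
$$
\tau^{1-p}f(x,\tau\xi)-h(x)\ge-\alpha'\xi_-^{p-1}-C_0\qquad\mbox{for all }t\ge1.
$$
Let $L$ be given by Lemma \ref{apriori}, and define
\begin{gather*}
f_t(x,\xi)=\tau^{1-p}f\big(x,\tau\max\{\xi,-L\}\big)-h(x),\qquad
b_t(x,\xi)=\tau^{1-p}b(x,\tau\xi),\\
f_\infty(x,\xi)=-\alpha\min\{\xi_-,L\}^{p-1}-h(x).
\end{gather*}
By \eqref{fasym}, $f_t\to f_\infty$ uniformly on $\Omega\times\R$. Moreover, there is $K>0$ such that
\begin{equation}\label{fbounds}
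|f_t|\le K,\qquad f_t(x,\xi)\ge-\alpha'\xi_-^{p-1}-C_0\qquad\mbox{for all }t\in[1,\infty].
\end{equation}
Let $F_t$ and $B_t$ be the primitives of $f_t$ and $b_t$ which vanish at $\xi=0$. The function $B_t$ is nondecreasing in $\xi$ and vanishes for $\xi\le0$. By $(H_2)$, for every $\eta>0$
\begin{equation}\label{Basym}
\Big|B_t(x,\xi)-\frac1q\Big(\frac\xi\eps\Big)^q\Big|\le\eta\Big(\frac\xi\eps\Big)^q+C_\eta\tau^{-p}\qquad\mbox{for all }\xi>0.
\end{equation}

For $t\in[1,\infty]$, the functional
$$
\Phi_t(v)=\cE(v)-\int_\Omega F_t(x,v)\,dx
$$
is coercive and weakly lower semicontinuous on $X$. For each finite $t$, we fix a global minimizer $v_t$. To every $v\in X$ we associate a measure $\rho_t(v)$ on $\Ob$ and two nonnegative numbers,
$$
\rho_t(v)=\eps^{-N}B_t(x,v)\,dx,\qquad M_t(v)=\rho_t(v)(\Ob),\qquad
D_t(v)=\eps^{-N}\big(\Phi_t(v)-\Phi_t(v_t)\big).
$$
We will look for critical points of
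$$
J_t=D_t-M_t\in C^1(X).
$$

\begin{lemma}\label{PS}
Let $t\ge1$. Then, we have:
\begin{itemize}
\item[$(i)$] if $J_t'(v)=0$, then $\tau v$ solves \eqref{P} and $I_t(\tau v)=\tau^p\Phi_t(v_t)+\tau^\gamma J_t(v)$;
\item[$(ii)$] $J_t$ satisfies the Palais--Smale condition at every level.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ We have $\cL v=f_t(x,v)+b_t(x,v)$, so $v\ge-L$ by \eqref{fbounds} and Lemma \ref{apriori}. The truncation in $f_t$ is therefore inactive, and both claims follow by homogeneity.

$(ii)$ Fix $r\in(p,q)$. By $(H_2)$ we have $rB_t(x,\xi)\le\xi\,b_t(x,\xi)+C$. Since $f_t$ is bounded,
$$
\eps^N\Big(J_t(v)-\frac1r\langle J_t'(v),v\rangle\Big)\ge\Big(1-\frac pr\Big)\cE(v)-C\|v\|_1-C.
$$
Hence a Palais--Smale sequence $\{u_n\}_n$ is bounded. Along a subsequence, $u_n\rightharpoonup u$ in $X$ and $u_n\to u$ in $L^q(\Omega)$. It follows that $\langle\cL u_n-\cL u,u_n-u\rangle\to0$. The nonlocal part of $\cL$ is monotone, so that
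$$
\int_\Omega\big(|\nabla u_n|^{p-2}\nabla u_n-|\nabla u|^{p-2}\nabla u\big)\cdot\nabla(u_n-u)\,dx\to0.
$$
By H\"older's inequality this forces $\|\nabla u_n\|_p\to\|\nabla u\|_p$, and uniform convexity gives $u_n\to u$ in $X$.
\end{proof}

\section{The negative solution}\label{sec3}

In this section we study the minimizers and the almost minimizers of $\Phi_t$. We begin with the limit functional.

\begin{lemma}\label{wlemma}
The functional \eqref{wfun} has a unique minimizer $w$, and $-w$ is the unique minimizer of $\Phi_\infty$. Moreover, $w\in C^1(\Ob)$ and $w\ge2c_0d$ in $\Omega$ for some $c_0>0$.
\end{lemma}
\begin{proof}
The functional \eqref{wfun} is coercive because $\alpha<\lambda_1$. Its value at $u$ equals $\Phi_\infty(-u)$ whenever $u\le L$. By Lemma \ref{apriori}, the bound $u\le L$ holds if $u$ minimizes \eqref{wfun} and also if $-u$ minimizes $\Phi_\infty$. So the two problems have the same minimizers, up to the sign.

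Let $w$ be a minimizer of \eqref{wfun}. Then $\cL w=\alpha w_+^{p-1}+h$, so $w\not\equiv0$. Testing with $-w_-$ and using \eqref{trunc}, we get $w\ge0$. Proposition \ref{known} now gives $w\in C^1(\Ob)$ and $w\ge2c_0d$.

For uniqueness we use the convexity argument of D\'iaz and Sa\'a \cite{DiS}. Given two minimizers $w_1$ and $w_2$, let $w_0=\big((w_1^p+w_2^p)/2\big)^{1/p}$. Then
$$
2|\nabla w_0|^p\le|\nabla w_1|^p+|\nabla w_2|^p,\qquad
2[w_0]_{s,p}^p\le[w_1]_{s,p}^p+[w_2]_{s,p}^p,\qquad 2w_0\ge w_1+w_2.
$$
The first inequality is strict where $\nabla w_1/w_1\ne\nabla w_2/w_2$, and the last one is strict where $w_1\ne w_2$. By minimality, $w_1/w_2$ is constant and equals $1$ a.e.\ in $\{h>0\}$. Thus $w_1=w_2$.
\end{proof}

\begin{lemma}\label{C1conv}
Let $t_n\to\infty$ and let $z_n\in X$ satisfy $\Phi_{t_n}(z_n)-\Phi_{t_n}(v_{t_n})\to0$ and $\sup_n\|\cL z_n\|_\infty<\infty$. Then, $z_n\to-w$ in $C^1(\Ob)$, and $z_n\le-c_0d$ for large $n$.
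\end{lemma}
\begin{proof}
By Proposition \ref{known}, the sequence is relatively compact in $C^1(\Ob)$. We have $\Phi_{t_n}(z_n)\le\Phi_{t_n}(-w)+o(1)$, and $f_t\to f_\infty$ uniformly. So every limit point minimizes $\Phi_\infty$, and equals $-w$. The last claim follows from $|z_n+w|\le\|\nabla(z_n+w)\|_\infty\,d$.
\end{proof}

Since $|\cL v_t|\le K$, we obtain in particular
\begin{equation}\label{vt}
v_t\to-w\ \mbox{ in }C^1(\Ob),\qquad v_t\le-c_0d\ \mbox{ for large }t.
\end{equation}

We will need $D_t(v)$ to control a gradient term. Let $W(\xi)=|\xi|^p/p$ for $\xi\in\R^N$, and let
$$
H(\xi,\zeta)=W(\zeta)-W(\xi)-\nabla W(\xi)\cdot(\zeta-\xi)\ge0.
$$
Our assumptions allow $v_t$ to be a degenerate minimizer, so we cannot estimate $H(\nabla v_t,\nabla v)$. The next lemma replaces $v_t$ by a regular function which depends on $v$.

\begin{lemma}\label{select}
Let $t\ge1$ and $v\in X$. Then, there exists $z\in X$ such that $\|\cL z\|_\infty\le3K$ and
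$$
0\le\int_\Omega H(\nabla z,\nabla v)\,dx\le\Phi_t(v)-\Phi_t(z)\le\eps^ND_t(v).
$$
\end{lemma}
\begin{proof}
Let $z$ minimize $u\mapsto\Phi_t(u)+2K\|u-v\|_1$ over $X$. Then $|\langle\Phi_t'(z),\psi\rangle|\le2K\|\psi\|_1$ for all $\psi\in X$, which gives $\|\cL z\|_\infty\le3K$. Moving from $z$ towards $v$, we also find
$$
\langle\Phi_t'(z),v-z\rangle\ge2K\|v-z\|_1.
$$
On the other hand, $[\,\cdot\,]_{s,p}^p$ is convex and $|f_t|\le K$, so that
$$
\Phi_t(v)-\Phi_t(z)-\langle\Phi_t'(z),v-z\rangle\ge\int_\Omega H(\nabla z,\nabla v)\,dx-2K\|v-z\|_1.
$$
We add the two inequalities and use $\Phi_t(z)\ge\Phi_t(v_t)$.
\end{proof}

\section{Estimates from below: concentration at the boundary}\label{sec4}

Here we show that, when $D_t$ stays bounded, the measures $\rho_t$ concentrate at points of $\partial\Omega$, at a cost determined by \eqref{Sa}.

Let $1\le r<p^*$, and let $\psi\in W^{1,p}(\R^N)$ vanish outside a set $E$ of finite measure. The Sobolev and H\"older inequalities give $\|\psi\|_r\le C|E|^{\frac1r+\frac1N-\frac1p}\|\nabla\psi\|_p$, where the exponent of $|E|$ is positive. Hence
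\begin{equation}\label{sob}
\int_{\R^N}|\psi|^r\,dx\le C\Big(\int_E(1+|\nabla\psi|^p)\,dx\Big)^{1+r/N}.
\end{equation}
For $r=q$, the exponent on the right is $1/\theta$.

\begin{lemma}\label{support}
Let $U$ be $\Omega$ or $\R^N_+$, and let $A,\eta>0$. Then, there exists $C>0$ such that
$$
\int_{\{\phi>\eta d\}}(1+|\nabla\phi|^p)\,dx\le C\int_UH(\nabla z,\nabla z+\nabla\phi)\,dx
$$
for all $\phi\in W_0^{1,p}(U)$ and all Lipschitz functions $z$ with $|\nabla z|\le A$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. The pointwise Hardy inequality \cite{H} states that $|\phi|\le C_Ud\,\mathcal M(|\nabla\phi|)$ a.e.\ in $U$. Put $\eta'=\eta/(2C_U)$ and $G=\{|\nabla\phi|>\eta'\}$. Up to a null set, $\{\phi>\eta d\}$ is contained in $\{\mathcal M(|\nabla\phi|1_G)>\eta'\}$. The weak type $(1,1)$ estimate gives $|\{\phi>\eta d\}|\le C\int_G|\nabla\phi|\,dx$. So the left-hand side in the statement is at most $C\int_G(1+|\nabla\phi|^p)\,dx$.

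To conclude, we note that $H(\xi,\xi+\zeta)\ge c\,(1+|\zeta|^p)$ whenever $|\xi|\le A$ and $|\zeta|\ge\eta'$. This holds for large $|\zeta|$ by the growth of $W$, and for bounded $|\zeta|$ by strict convexity and compactness.
\end{proof}

Since $\int\nabla\phi\,dy=0$, the first integral in \eqref{DM} can be written as
\begin{equation}\label{DH}
\mathsf D_a(\phi)=\int_{\R^N_+}H(-ae_N,-ae_N+\nabla\phi)\,dy.
\end{equation}
Furthermore, the function $\phi^a(y)=a^{p/q}\phi(a^{(q-p)/q}y)$ satisfies
\begin{equation}\label{scaling}
\mathsf D_a(\phi^a)=a^\gamma\,\mathsf D_1(\phi),\qquad\mathsf M_a(\phi^a)=a^\gamma\,\mathsf M_1(\phi).
\end{equation}

\begin{lemma}\label{half}
We have $S_a=a^{\gamma(1-\theta)}S_1>0$. Moreover, $\mathsf D_a(\phi)\ge S_a\mathsf M_a(\phi)^\theta$ for every nonnegative $\phi\in W_0^{1,p}(\R^N_+)$ with bounded support.
\end{lemma}
\begin{proof}
The identity follows from \eqref{scaling}. We apply \eqref{sob} to $(\phi-y_N)_+$ with $r=q$, and then Lemma \ref{support} with $z=-y_N$ and $\eta=1$. By \eqref{DH}, this yields $\mathsf M_1(\phi)\le C\,\mathsf D_1(\phi)^{1/\theta}$, so $S_1>0$. The last claim follows by density.
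\end{proof}

For $x\in\partial\Omega$ we write
$$
a(x)=|\nabla w(x)|,\qquad S(x)=S_{a(x)}.
$$
Both functions are continuous and positive, and $\nabla w=a\,\mathbf n$ on $\partial\Omega$.

\begin{proposition}\label{conc}
Let $t_n\to\infty$ and let $u_n\in X$ be such that $D_{t_n}(u_n)$ is bounded. Then, there are at most countably many distinct points $x_j\in\partial\Omega$ and numbers $\mu_j>0$ such that, along a subsequence,
$$
\rho_{t_n}(u_n)\overset*\rightharpoonup\sum_j\mu_j\delta_{x_j}\ \mbox{ in }C(\Ob)^*,\qquad
\lim_{n\to\infty}D_{t_n}(u_n)\ge\sum_jS(x_j)\,\mu_j^\theta.
$$
\end{proposition}
\begin{proof}
We write $\eps$ for the scale associated with $t_n$, and we may assume that $D_{t_n}(u_n)$ converges. Let $z_n$ be given by Lemma \ref{select} with $v=u_n$. By Lemma \ref{C1conv}, $z_n\to-w$ in $C^1(\Ob)$ and $z_n\le-c_0d$ for large $n$. Along a subsequence,
\begin{equation}\label{omega}
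\eps^{-N}H(\nabla z_n,\nabla u_n)\,dx\overset*\rightharpoonup\omega,\qquad\omega(\Ob)\le\lim_{n\to\infty}D_{t_n}(u_n).
\end{equation}
For a fixed $\eta\in(0,1)$, let
$$
\hat z_n=(1-\eta)z_n,\qquad\psi_n=(u_n-\hat z_n)_+\in X,\qquad E_n=\{\psi_n>0\}.
$$
Then $(u_n)_+=(\psi_n+\hat z_n)_+\le\psi_n$ and $E_n\subset\{u_n-z_n>\eta c_0d\}$. By Lemma \ref{support} and \eqref{sob}, for each $r\in[1,p^*)$
\begin{equation}\label{small}
\int_{E_n}(1+|\nabla u_n|^p+|\nabla\psi_n|^p)\,dx\le C_\eta\,\eps^N,\qquad
\int_\Omega\psi_n^r\,dx\le C_{\eta,r}\,\eps^{N+r}.
\end{equation}
By \eqref{Basym} and \eqref{small}, the measures $\rho_{t_n}(u_n)$ are bounded. Along a subsequence, they converge to a measure $\rho$, and
\begin{equation}\label{rho}
\frac1q\,\eps^{-N-q}(u_n)_+^q\,dx\overset*\rightharpoonup\rho.
\end{equation}
Neither $\omega$ nor $\rho$ depends on $\eta$.

\medskip
$\bullet$ {\em Step 1. The measure $\rho$ is purely atomic and is carried by $\partial\Omega$.}
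Take $\eta=1/2$ and $r\in(q,p^*)$. On $\{u_n>0\}$ we have $\psi_n\ge c_0d/2$. Therefore
$$
\int_\Omega d^{\,r-q}(u_n)_+^q\,dx\le C\int_\Omega\psi_n^r\,dx=o(\eps^{N+q}),
$$
and so $\rho(\Omega)=0$.

Let $\omega'$ be a weak-$*$ limit point of $\eps^{-N}1_{E_n}(1+|\nabla u_n|^p)\,dx$. Given $\chi\in C^1(\Ob;[0,1])$, we apply \eqref{sob} to $\chi\,(u_n)_+$ with exponent $q$. The term containing $\nabla\chi$ is negligible by \eqref{small}. Since $N+q=N/\theta$, we obtain
$$
\int\chi^q\,d\rho\le C\,\omega'(\operatorname{supp}\chi)^{1/\theta},
$$
with $C$ independent of $\chi$. Thus $\rho(A)\le C\omega'(A)^{1/\theta}$ for compact sets $A$, and then for all Borel sets. The complement of the set of atoms of $\omega'$ can be divided into pieces of arbitrarily small $\omega'$-measure. As $1/\theta>1$, it is a null set for $\rho$.

\medskip
$\bullet$ {\em Step 2. Localization.}
Fix $\eta\in(0,1)$, $x_0\in\partial\Omega$ and a small radius $R>0$. Take $\chi\in C_c^1(B_R(x_0);[0,1])$ with $\chi=1$ on $B_{R/2}(x_0)$. We claim that
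\begin{equation}\label{local}
\limsup_{n\to\infty}\eps^{-N}\int_\Omega H\big(\nabla\hat z_n,\nabla\hat z_n+\nabla(\chi\psi_n)\big)\,dx\le\int\chi\,d\omega.
\end{equation}
The integrand vanishes a.e.\ outside $E_n$. By \eqref{small} and H\"older's inequality, replacing $\nabla(\chi\psi_n)$ with $\chi\nabla\psi_n$ changes the integral by $O(\eps^{N+1})$. By convexity, $H(\xi,\xi+\chi\zeta)\le\chi H(\xi,\xi+\zeta)$. So it suffices to estimate $\int_{E_n}\chi H(\nabla\hat z_n,\nabla u_n)\,dx$. On $E_n$ we have the identity
$$
H(\nabla\hat z_n,\nabla u_n)=H(\nabla z_n,\nabla u_n)-H(\nabla z_n,\nabla\hat z_n)
+\big(\nabla W(\nabla z_n)-\nabla W(\nabla\hat z_n)\big)\cdot\nabla\psi_n.
$$
We discard the nonpositive term $-H(\nabla z_n,\nabla\hat z_n)$. The fields $Y_n=\chi\,(\nabla W(\nabla z_n)-\nabla W(\nabla\hat z_n))$ converge uniformly to a continuous field $Y$. For every smooth field $\widetilde Y$,
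$$
\Big|\int_\Omega Y_n\cdot\nabla\psi_n\,dx\Big|\le\|Y_n-\widetilde Y\|_\infty\|\nabla\psi_n\|_1+\|\operatorname{div}\widetilde Y\|_\infty\|\psi_n\|_1.
$$
Taking $\widetilde Y$ close to $Y$ and using \eqref{small}, we see that the left-hand side is $o(\eps^N)$. Now \eqref{local} follows from \eqref{omega}.

\medskip
$\bullet$ {\em Step 3. We have $S(x_0)\rho(\{x_0\})^\theta\le\omega(\{x_0\})$.}
We flatten the boundary by a diffeomorphism $\Theta$ defined near $x_0$, whose last component equals $d$ in $\Omega$ and whose differential at $x_0$ is orthogonal. We denote by $o_R(1)$ quantities which do not depend on $n$ and tend to zero with $R$. Since $z_n\to-w$ in $C^1(\Ob)$, there are numbers $a_R=(1-\eta)a(x_0)+o_R(1)$ such that, for large $n$,
$$
\hat z_n\le-a_Rd,\qquad|\nabla\hat z_n+a_R\mathbf n(x_0)|\le o_R(1)\qquad\mbox{in }\Omega\cap B_R(x_0).
$$
Let $\phi_n=(\chi\psi_n)\circ\Theta^{-1}$. On $\Omega\cap B_{R/2}(x_0)$ we have $(u_n)_+\le(\chi\psi_n-a_Rd)_+$, so \eqref{rho} gives
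$$
\liminf_{n\to\infty}\eps^{-N-q}\,\mathsf M_{a_R}(\phi_n)\ge(1-o_R(1))\,\rho(\{x_0\}).
$$
By \eqref{DH} and a change of variables, $\mathsf D_{a_R}(\phi_n)$ differs from the integral over $\Omega$ in \eqref{local} by at most $o_R(1)\int_{E_n}(1+|\nabla(\chi\psi_n)|^p)\,dx$. Hence, by \eqref{small},
$$
\limsup_{n\to\infty}\eps^{-N}\,\mathsf D_{a_R}(\phi_n)\le\omega\big(B_R(x_0)\cap\Ob\big)+C_\eta\,o_R(1).
$$
We now apply Lemma \ref{half} to $\phi_n$, recalling that $(N+q)\theta=N$. Letting $n\to\infty$, then $R\to0$ and finally $\eta\to0$, we obtain the claim.

Summing over the atoms of $\rho$ and using \eqref{omega} completes the proof.
\end{proof}

\section{Estimates from above: configurations of bumps}\label{sec5}

We now construct the test functions. For $\ell>0$, let
$$
\kappa(\ell)=\mu_*\Big(\ell^q-1-\frac qp(\ell^p-1)\Big),
$$
so that $\kappa(1)=0$ and $\kappa(\ell)>0$ for $\ell\ne1$. We fix an interval $\Lambda=[\ell_-,\ell_+]$, with $0<\ell_-<1<\ell_+$, so small that
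\begin{equation}\label{Lambda}
\kappa\le m_*\ \mbox{ on }\Lambda,\qquad\ell_+^q\,\mu_*\le S_1^{1/(1-\theta)}.
\end{equation}
Given $\phi\in\mathcal C$, we put $\phi_\ell=\phi+(\ell-1)(\phi-y_N)_+$. This function belongs to $\mathcal C$ and is nondecreasing in $\ell$. We write $y=(y',y_N)$.

\begin{lemma}\label{profile}
Let $\eta>0$. Then, there exists $\phi\in\mathcal C$, radial in $y'$, such that
$$
\mathsf M_1(\phi_\ell)=\ell^q\mu_*,\qquad
\mathsf D_1(\phi_\ell)-\mathsf M_1(\phi_\ell)\le m_*-\kappa(\ell)+\eta\qquad\mbox{for all }\ell\in\Lambda.
$$
\end{lemma}
\begin{proof}
For $\phi\in\mathcal C$, let $\phi^\star\in\mathcal C$ be its symmetric decreasing rearrangement in the variable $y'$. Clearly $\mathsf M_1(\phi^\star)=\mathsf M_1(\phi)$. Choose $R$ such that $\phi$ is supported in $\{|y'|<R,\ 0<y_N<R\}$, and let
$$
\zeta(y)=(R-|y_N|)_+\min\{(R+1-|y'|)_+,1\}.
$$
Then $(\zeta+\phi)^\star=\zeta+\phi^\star$ and $p\,\mathsf D_1(\phi)=\|\nabla(\zeta+\phi)\|_p^p-\|\nabla\zeta\|_p^p$, with the same formula for $\phi^\star$. This rearrangement does not increase the $L^p$ norm of the gradient, see \cite{BS}. Hence $\mathsf D_1(\phi^\star)\le\mathsf D_1(\phi)$.

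The dilation $\phi\mapsto r\phi(\cdot/r)$ multiplies $\mathsf D_1$ by $r^N$ and $\mathsf M_1$ by $r^{N+q}$. So there are functions $\phi^{(n)}\in\mathcal C$, radial in $y'$, with $\mathsf M_1(\phi^{(n)})=\mu_*$ and $\mathsf D_1(\phi^{(n)})\to S_1\mu_*^\theta$. Let $P_n=\frac1p\int_{\R^N_+}|\nabla(\phi^{(n)}-y_N)_+|^p\,dy$. By \eqref{DM}, for all $\ell>0$
$$
\mathsf M_1(\phi^{(n)}_\ell)=\ell^q\mu_*,\qquad
\mathsf D_1(\phi^{(n)})+(\ell^p-1)P_n=\mathsf D_1(\phi_\ell^{(n)})\ge S_1\mu_*^\theta\,\ell^{q\theta}.
$$
We let $n\to\infty$, and then $\ell\to1$ from either side. This gives $P_n\to q\theta S_1\mu_*^\theta/p=q\mu_*/p$. Therefore $\mathsf D_1(\phi^{(n)}_\ell)-\mathsf M_1(\phi^{(n)}_\ell)\to m_*-\kappa(\ell)$ uniformly on $\Lambda$.
\end{proof}

Let $\phi$ be as in Lemma \ref{profile}. For $x\in\partial\Omega$, let $O_x$ be an orthogonal matrix with $O_x\mathbf n(x)=e_N$. With the notation of \eqref{scaling}, we define the bump
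$$
U_{x,\ell}(z)=\eps\,(\phi_\ell)^{a(x)}\big(O_x(z-x)/\eps\big),\qquad z\in\R^N,\quad(x,\ell)\in\partial\Omega\times\Lambda,
$$
where $\phi_\ell$ is extended by zero. It does not depend on the choice of $O_x$, because $\phi$ is radial in $y'$. Since $\phi$ has compact support in $\R^N_+$, for large $t$ each bump is supported in $\Omega\cap B_{C\eps}(x)$, and $(x,\ell)\mapsto U_{x,\ell}$ is continuous with values in $X$.

\begin{lemma}\label{one}
Let $\chi\in C(\Ob)$. Then, as $t\to\infty$ and uniformly for $(x,\ell)\in\partial\Omega\times\Lambda$, we have:
\begin{itemize}
\item[$(i)$] $D_t(v_t+U_{x,\ell})=a(x)^\gamma\,\mathsf D_1(\phi_\ell)+o(1)$;
\item[$(ii)$] $\int\chi\,d\rho_t(v_t+U_{x,\ell})=\chi(x)\,a(x)^\gamma\ell^q\mu_*+o(1)$;
\item[$(iii)$] $\inf\{J_t(v_t+\psi):\ \psi\in X,\ 0\le\psi\le U_{x,\ell}\}\ge-o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $y=O_x(z-x)/\eps$. By \eqref{vt}, on the support of $U=U_{x,\ell}$ we have, uniformly,
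$$
\nabla v_t(z)=-a(x)\mathbf n(x)+o(1),\qquad v_t(z)/\eps=-a(x)y_N+o(1).
$$
Outside this support, $B_t(\cdot,v_t+U)=0$. So $(ii)$ follows from \eqref{Basym} and \eqref{scaling}.

In the same way, the gradient term contributes $a(x)^\gamma\mathsf D_1(\phi_\ell)+o(1)$ to $D_t(v_t+U)$. The term with $F_t$ contributes at most $K\eps^{-N}\|U\|_1=O(\eps)$ in absolute value. As for the nonlocal term, $v_t$ and $U$ are uniformly bounded and uniformly Lipschitz on $\R^N$, while $U\le C\eps$ and $|\operatorname{supp}U|\le C\eps^N$. Hence
$$
\big|[v_t+U]_{s,p}^p-[v_t]_{s,p}^p\big|\le C\eps^N\int_0^\infty\frac{\min\{r,1\}^{p-1}\min\{r,\eps\}}{r^{1+sp}}\,dr=o(\eps^N),
$$
by dominated convergence, since $0<s<1$. This proves $(i)$.

Suppose that $(iii)$ fails. Then there are $c>0$, $t_n\to\infty$, $x_n\to x$, $\ell_n\in\Lambda$ and $0\le\psi_n\le U_{x_n,\ell_n}$ such that $u_n=v_{t_n}+\psi_n$ satisfies $J_{t_n}(u_n)\le-c$. By $(ii)$ and the monotonicity of $B_t$, the sequence $M_{t_n}(u_n)$ is bounded, and so is $D_{t_n}(u_n)$. Along a subsequence, $\rho_{t_n}(u_n)$ converges to $\mu\delta_x$, where by \eqref{Lambda}
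$$
0\le\mu\le a(x)^\gamma\ell_+^q\mu_*\le S(x)^{1/(1-\theta)}.
$$
Proposition \ref{conc} gives $-c\ge S(x)\mu^\theta-\mu\ge0$, a contradiction.
\end{proof}

Let $k\ge1$, and let $\overline\cP$ be the quotient of $(\partial\Omega\times\Lambda)^k$ by the permutations of the $k$ factors. This is a compact space. Let $\cP\subset\overline\cP$ be the open subset on which the centers $x_1,\dots,x_k$ are distinct and $\ell_-<\ell_i<\ell_+$ for all $i$. The permutations act freely on such $k$-tuples, so $\cP$ is a smooth manifold without boundary, of dimension $kN$. For large $t$, we define a continuous map
$$
\Gamma_t:\overline\cP\to X,\qquad\Gamma_t\big((x_i,\ell_i)_{i=1}^k\big)=v_t+\max_{1\le i\le k}U_{x_i,\ell_i}.
$$
We also put
$$
\bar a=\max_{\partial\Omega}a,\qquad\kappa_0=\bar a^\gamma\min\{\kappa(\ell_-),\kappa(\ell_+)\},
$$
so that $m=\bar a^\gamma m_*$ and $0<\kappa_0\le m$.

\begin{lemma}\label{upper}
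Let $\delta>0$, and let $\phi$ be given by Lemma \ref{profile} with $\eta=\delta/(4k\bar a^\gamma)$. Then, for large $t$,
$$
J_t\circ\Gamma_t\le km+\frac\delta2\ \mbox{ on }\overline\cP,\qquad
J_t\circ\Gamma_t\le km-\kappa_0+\frac\delta2\ \mbox{ on }\overline\cP\setminus\cP.
$$
\end{lemma}
\begin{proof}
For all $u,v\in X$ we have
$$
J_t(\max\{u,v\})+J_t(\min\{u,v\})\le J_t(u)+J_t(v).
$$
Indeed, equality holds for the local terms, and the inequality for the Gagliardo seminorm follows from the convexity of $|\cdot|^p$. We add the bumps one at a time. At each step, the minimum has the form $v_t+\psi$ with $0\le\psi\le U_{x_i,\ell_i}$. Hence Lemmas \ref{profile} and \ref{one} give, for $1\le j\le k$ and large $t$,
\begin{align*}
J_t\Big(v_t+\max_{i\le j}U_{x_i,\ell_i}\Big)&\le\sum_{i=1}^ja(x_i)^\gamma\big(m_*-\kappa(\ell_i)+\eta\big)+\frac\delta4\\
&\le jm-\bar a^\gamma\sum_{i=1}^j\kappa(\ell_i)+\frac\delta2,
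\end{align*}
where we used $\kappa\le m_*$. With $j=k$, this proves the first bound, and also the second one when some $\ell_i$ is an endpoint of $\Lambda$. If two centers coincide, one of the two bumps lies below the other and can be removed. We then take $j=k-1$ and use $\kappa_0\le m$.
\end{proof}

\section{Multiplicity: degree theory}\label{sec6}

In this section we prove Theorems \ref{T1} and \ref{T2}. Let $\bar\mu=\bar a^\gamma\mu_*$, so that $S_{\bar a}\bar\mu^\theta-\bar\mu=m$. We put $c_1=(1-\theta)3^{-\theta}\min_{\partial\Omega}S$ and choose $\bar\nu\in(0,\bar\mu/2]$ such that
\begin{equation}\label{nubar}
c_1\nu^\theta\ge2\nu\qquad\mbox{for all }\nu\in[0,\bar\nu].
\end{equation}
From now on, we fix $k\ge1$ and
\begin{equation}\label{delta}
0<\delta<\min\{\kappa_0/2,\ \bar\nu\}.
\end{equation}

Since $N\ge2$, every neighborhood in $\partial\Omega$ of a maximum point of $a$ contains $k$ pairwise disjoint closed coordinate balls $V_1,\dots,V_k$. We choose them so that
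\begin{equation}\label{Vi}
S(x)\bar\mu^\theta-\bar\mu\ge m-\frac\delta{4k},\qquad\ell_+^q\,a(x)^\gamma>\bar a^\gamma\qquad\mbox{for all }x\in V_1\cup\dots\cup V_k.
\end{equation}
Let $\pi_i$ be a chart which maps $V_i$ onto the closed unit ball of $\R^{N-1}$. On $\partial\Omega$ we define
$$
\chi_i=1-|\pi_i|,\quad Z_i=\chi_i\pi_i\quad\mbox{in }V_i,\qquad\chi_i=0,\quad Z_i=0\quad\mbox{outside }V_i.
$$
We extend these functions continuously to $\Ob$, in such a way that $\chi_i\ge0$ and $\sum_i\chi_i\le1$. The local masses and barycenters are recorded by the continuous map
$$
\Psi_t:X\to\R^{kN},\qquad
\Psi_t(v)=\Big(\int\chi_i\,d\rho_t(v)-\bar\mu,\ \int Z_i\,d\rho_t(v)\Big)_{i=1}^k.
$$
If $\Psi_t(v)=0$, then $M_t(v)\ge k\bar\mu$. The next lemma shows that a small excess of mass raises the energy.

\begin{lemma}\label{lower}
For large $t$, every $v\in X$ with $\Psi_t(v)=0$ and $M_t(v)\le k\bar\mu+\bar\nu$ satisfies
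$$
J_t(v)\ge km-\frac\delta2+\big(M_t(v)-k\bar\mu\big).
$$
\end{lemma}
\begin{proof}
Suppose that the claim fails for some $t_n\to\infty$ and $u_n\in X$. Then $D_{t_n}(u_n)$ is bounded, and Proposition \ref{conc} provides a limit measure $\rho=\sum_j\mu_j\delta_{x_j}$ such that
$$
\int\chi_i\,d\rho=\bar\mu,\qquad\int Z_i\,d\rho=0,\qquad\nu:=\rho(\Ob)-k\bar\mu\in[0,\bar\nu].
$$
We have $\nu=\nu_0+\nu_1+\dots+\nu_k$, where $\nu_0$ is the mass of $\rho$ outside $\bigcup_iV_i$ and $\nu_i=\int_{V_i}|\pi_i|\,d\rho$ for $i\ge1$.

Fix $i\ge1$. Let $\mu\delta_x$ be a largest atom of $\rho$ in $V_i$, and let $r=\rho(V_i)-\mu$. We first check that
\begin{equation}\label{rest}
r\ge\nu_i/3.
\end{equation}
This is clear if $r\ge\bar\mu/4$, since $\nu_i\le\bar\mu/2$. If $r<\bar\mu/4$, the two constraints give
$$
\chi_i(x)\mu\ge\bar\mu-r\ge\frac34\bar\mu,\qquad\chi_i(x)\mu\,|\pi_i(x)|\le r.
$$
Thus $|\pi_i(x)|\le1/3$ and $\chi_i(x)\ge2/3$. It follows that $\nu_i\le\mu|\pi_i(x)|+r\le5r/2$, which proves \eqref{rest}.

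Let $\sum'$ denote the sum over the other atoms in $V_i$. By concavity, and since $\mu_j\le\mu$ for these atoms,
$$
\bar\mu^\theta\le(\mu+r)^\theta\le\mu^\theta+\theta\mu^{\theta-1}r\le\mu^\theta+\theta\sum\nolimits'\mu_j^\theta.
$$
Moreover $\sum'\mu_j^\theta\ge r^\theta$. By \eqref{rest}, we deduce
$$
\sum_{x_j\in V_i}\mu_j^\theta\ge\bar\mu^\theta+(1-\theta)\,3^{-\theta}\nu_i^\theta.
$$
The atoms outside $\bigcup_iV_i$ satisfy $\sum\mu_j^\theta\ge\nu_0^\theta$. Using \eqref{Vi}, the inequality $\sum_{i=0}^k\nu_i^\theta\ge\nu^\theta$ and \eqref{nubar}, we arrive at
$$
\sum_jS(x_j)\mu_j^\theta\ge k(m+\bar\mu)-\frac\delta4+2\nu.
$$
By Proposition \ref{conc}, $\lim_nJ_{t_n}(u_n)\ge km-\delta/4+\nu$. But our assumption gives $\lim_nJ_{t_n}(u_n)\le km-\delta/2+\nu$, a contradiction.
\end{proof}

We recall the degree modulo two. Let $\mathcal O\subset\cP$ be open, and let $G:\mathcal O\to\R^{kN}$ be continuous with compact zero set. Then $\deg_2(G,\mathcal O)\in\mathbb Z_2$ is defined as the parity of the number of zeros, in a compact neighborhood of $G^{-1}(0)$, of a close smooth approximation having $0$ as a regular value. No orientation of $\cP$ is needed. If $\mathcal W\subset[0,1]\times\cP$ is relatively open and $G:\mathcal W\to\R^{kN}$ is continuous with compact zero set, then
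\begin{equation}\label{homotopy}
\deg_2(G(0,\cdot),\mathcal W_0)=\deg_2(G(1,\cdot),\mathcal W_1),
\end{equation}
where $\mathcal W_0$ and $\mathcal W_1$ are the slices of $\mathcal W$. This is the usual consequence of the fact that a compact one-dimensional manifold has an even number of boundary points, see \cite{Mi}.

In what follows, $\Gamma_t$ is the map of Lemma \ref{upper}.

\begin{lemma}\label{degree}
Let $\mathcal O_t=\{P\in\cP:\ M_t(\Gamma_t(P))<k\bar\mu+\bar\nu\}$. Then, for large $t$, the zeros of $\Psi_t\circ\Gamma_t$ form a compact subset of $\mathcal O_t$, and $\deg_2(\Psi_t\circ\Gamma_t,\mathcal O_t)=1$.
\end{lemma}
\begin{proof}
The measure $\rho_t(\Gamma_t(P))$ has uniformly bounded mass, and it is supported within distance $C\eps$ of the centers of $P$. If no center belongs to $V_i$, then $\chi_i$ vanishes at all the centers, and $\int\chi_i\,d\rho_t(\Gamma_t(P))=o(1)$ uniformly. So, for large $t$, every zero has exactly one center in each $V_i$. In other words, it lies in $Q=\prod_{i=1}^k(V_i\times\Lambda)$, which we identify with a subset of $\overline\cP$.

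On $Q$ the bumps have disjoint supports for large $t$. By part $(ii)$ of Lemma \ref{one}, $\Psi_t\circ\Gamma_t$ converges uniformly on $Q$ to
$$
\Psi^0=\big(e_i-\bar\mu,\ e_i\,\pi_i(x_i)\big)_{i=1}^k,\qquad\mbox{where }e_i=\chi_i(x_i)\,a(x_i)^\gamma\ell_i^q\mu_*.
$$
Similarly, $M_t\circ\Gamma_t$ converges uniformly on $Q$ to $\sum_ia(x_i)^\gamma\ell_i^q\mu_*$.

The map $\Psi^0$ has exactly one zero $P^0$, given by $\pi_i(x_i)=0$ and $\ell_i^q=(\bar a/a(x_i))^\gamma$. By \eqref{Vi}, it is an interior point of $Q$. Near $P^0$, the value of $\Psi^0$ determines $e_i>0$, then $x_i$ and then $\ell_i$. So $\Psi^0$ is locally injective there, and its Brouwer degree on the interior of $Q$ is $\pm1$. The same holds for $\Psi_t\circ\Gamma_t$ when $t$ is large. Finally, the zeros of $\Psi_t\circ\Gamma_t$ tend to $P^0$, where the limit of the total mass is $k\bar\mu$. Hence they belong to $\mathcal O_t$, and the conclusion follows by excision.
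\end{proof}

\begin{proposition}\label{critical}
For large $t$, the functional $J_t$ has a critical value in $[km-\delta,km+\delta]$.
\end{proposition}
\begin{proof}
Take $t$ so large that Lemmas \ref{upper}, \ref{lower} and \ref{degree} apply, and suppose that the interval contains no critical value. By Lemma \ref{PS} and the deformation lemma \cite{W}, there is a continuous map $\Xi:[0,1]\times X\to X$ such that
$$
\Xi(0,v)=v,\qquad J_t(\Xi(\lambda,v))\le J_t(v),\qquad
J_t(\Xi(1,v))\le km-\delta\ \mbox{ if }J_t(v)\le km+\delta.
$$
Let $v_{\lambda,P}=\Xi(\lambda,\Gamma_t(P))$, and consider the compact set
$$
\mathcal K=\big\{(\lambda,P)\in[0,1]\times\overline\cP:\ \Psi_t(v_{\lambda,P})=0,\ M_t(v_{\lambda,P})\le k\bar\mu+\bar\nu\big\}.
$$
By Lemmas \ref{lower} and \ref{upper}, every $(\lambda,P)\in\mathcal K$ satisfies
\begin{align*}
km-\frac\delta2&\le km-\frac\delta2+\big(M_t(v_{\lambda,P})-k\bar\mu\big)\\
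&\le J_t(v_{\lambda,P})\le J_t(\Gamma_t(P))\le km+\frac\delta2.
\end{align*}
We draw three conclusions from this chain and from \eqref{delta}. First, $\lambda\ne1$, since $J_t(v_{1,P})\le km-\delta$. Second, $P\in\cP$, since $J_t\circ\Gamma_t<km-\delta$ on $\overline\cP\setminus\cP$. Third, $M_t(v_{\lambda,P})\le k\bar\mu+\delta<k\bar\mu+\bar\nu$.

Therefore $\mathcal K$ is precisely the zero set of $G(\lambda,P)=\Psi_t(v_{\lambda,P})$ in the relatively open set
$$
\mathcal W=\big\{(\lambda,P)\in[0,1]\times\cP:\ M_t(v_{\lambda,P})<k\bar\mu+\bar\nu\big\},
$$
and \eqref{homotopy} applies. Its left-hand side equals $1$, by Lemma \ref{degree}. Its right-hand side equals $0$, because $G(1,\cdot)$ has no zeros in $\mathcal W_1$. This is a contradiction.
\end{proof}

The main results now follow.

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{vt}, $v_t$ is negative for large $t$. So $b_t(x,v_t)=0$, and $v_t$ is a critical point of $J_t$ with $J_t(v_t)=0$. By Lemma \ref{PS}, $u_{0,t}=\tau v_t$ solves \eqref{P}, and $\tau^{-1}u_{0,t}\to-w$ in $C^1(\Ob)$.

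Fix $k\ge1$. Proposition \ref{critical} holds for every $\delta$ as in \eqref{delta}. Hence, for all large $t$, we can choose a critical point $v_{k,t}$ of $J_t$ in such a way that $J_t(v_{k,t})\to km$ as $t\to\infty$. By Lemma \ref{PS}, $u_{k,t}=\tau v_{k,t}$ solves \eqref{P}, and
$$
I_t(u_{k,t})-I_t(u_{0,t})=\tau^\gamma J_t(v_{k,t})=t^{\gamma/(p-1)}\big(km+o(1)\big).
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $m>0$, Theorem \ref{T2} shows that the solutions $u_{1,t},\dots,u_{k,t}$ have different energies for all sufficiently large $t$. They are therefore distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} B. Abdellaoui, A. Dieb and F.~Mahmoudi, \emph{On the fractional Lazer--McKenna conjecture with superlinear potential}, Calc. Var. Partial Differential Equations \textbf{58} (2019).

\bibitem{AP} A. Ambrosetti and G. Prodi, \emph{On the inversion of some differentiable mappings with singularities between Banach spaces}, Ann. Mat. Pura Appl. \textbf{93} (1972), 231--246.

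\bibitem{AC} C.A. Antonini and M. Cozzi, \emph{Global gradient regularity and a Hopf lemma for quasilinear operators of mixed local-nonlocal type}, J. Differential Equations \textbf{425} (2025), 342--382.

\bibitem{AR} D. Arcoya and D. Ruiz, \emph{The Ambrosetti--Prodi problem for the $p$-Laplace operator}, Comm. Partial Differential Equations \textbf{31} (2006), 849--865.

\bibitem{BaC} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{BC} V. Benci and G. Cerami, \emph{The effect of the domain topology on the number of positive solutions of nonlinear elliptic problems}, Arch. Rational Mech. Anal. \textbf{114} (1991), 79--93.

\bibitem{BS} F. Brock and A.Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

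\bibitem{BT} J. Byeon and K. Tanaka, \emph{Semiclassical standing waves with clustering peaks for nonlinear Schr\"odinger equations}, Mem. Amer. Math. Soc. \textbf{229} (2014).

\bibitem{CL} M. Cicalese and G.P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 617--643.

\bibitem{DS} E.N. Dancer and S. Santra, \emph{On the superlinear Lazer--McKenna conjecture: the nonhomogeneous case}, Adv. Differential Equations \textbf{12} (2007), 961--993.

\bibitem{DY1} E.N. Dancer and S. Yan, \emph{On the superlinear Lazer--McKenna conjecture}, J. Differential Equations \textbf{210} (2005), 317--351.

\bibitem{DY2} E.N. Dancer and S. Yan, \emph{On the superlinear Lazer--McKenna conjecture: Part II}, Comm. Partial Differential Equations \textbf{30} (2005), 1331--1358.

\bibitem{DFV} J.V. da Silva, A. Fiscella and V.A.B. Viloria, \emph{Mixed local-nonlocal quasilinear problems with critical nonlinearities}, J. Differential Equations \textbf{408} (2024), 494--536.

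\bibitem{dPM} M. del Pino and C. Mu\~noz, \emph{The two-dimensional Lazer--McKenna conjecture for an exponential nonlinearity}, J. Differential Equations \textbf{231} (2006), 108--134.

\bibitem{DiS} J.I. D\'iaz and J.E. Sa\'a, \emph{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 521--524.

\bibitem{H} P. Haj{\l}asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{127} (1999), 417--423.

\bibitem{KS} E. Koizumi and K. Schmitt, \emph{Ambrosetti--Prodi-type problems for quasilinear elliptic problems}, Differential Integral Equations \textbf{18} (2005), 241--262.

\bibitem{LU} O.A. Ladyzhenskaya and N.N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, New York, 1968.

\bibitem{LM} A.C. Lazer and P.J. McKenna, \emph{On the number of solutions of a nonlinear Dirichlet problem}, J. Math. Anal. Appl. \textbf{84} (1981), 282--294.

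\bibitem{Li} G.M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988), 1203--1219.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), 145--201.

\bibitem{Mi} J. Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press of Virginia, Charlottesville, 1965.

\bibitem{M} T.J. Miotto, \emph{Superlinear Ambrosetti--Prodi problem for the $p$-Laplacian operator}, NoDEA Nonlinear Differential Equations Appl. \textbf{17} (2010), 337--353.

\bibitem{MP} R. Molle and D. Passaseo, \emph{Existence and multiplicity of solutions for elliptic equations with jumping nonlinearities}, J. Funct. Anal. \textbf{259} (2010), 2253--2295.

\bibitem{V} J.L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. \textbf{12} (1984), 191--202.

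\bibitem{WY} J. Wei and S. Yan, \emph{Lazer--McKenna conjecture: the critical case}, J. Funct. Anal. \textbf{244} (2007), 639--667.

\bibitem{W} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
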